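\documentclass{amsart}
\usepackage{amssymb,latexsym,amsfonts}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Ker}{Ker}

\renewcommand\a{\alpha}
\renewcommand\b{\beta}
\newcommand{\g}{\gamma}
\newcommand{\e}{\epsilon}
\newcommand{\lra}{\longrightarrow}
\newcommand{\smsm}{\smallsetminus}
\newcommand{\m}{\mathfrak m}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[The Scarf complex of a multigraded map]
{The Scarf complex of a multigraded map: \\
exactness without a rank hypothesis}
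\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi$ be a minimal presentation of a multigraded module over a
polynomial ring, and let $r$ be its rank. Charalambous and Tchernev proved
that the Scarf complex of $\phi$ is a minimal free resolution if $\phi$ is
combinatorially generic and of uniform rank. We define the Scarf complex for
every $\phi$, and replace both hypotheses by one condition on the flats of
the matroid of $\phi$. Our main result is that this condition implies
exactness, and is equivalent to exactness after $r+1$ general columns in new
variables are adjoined. For modules of finite length and for maps of generic
type we give necessary and sufficient conditions for $\phi$ itself. We also
settle the question of whether genericity in the sense of Miller, Sturmfels
and Yanagawa is enough. It is not when $r\ge 2$: the one strict divisor in
their definition has to be replaced by $r$ strict divisors.
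\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{S:intro}

Bayer, Peeva and Sturmfels \cite{BaPeSt98} showed that a generic monomial
ideal is minimally resolved by the Scarf subcomplex of its Taylor resolution.
Miller, Sturmfels and Yanagawa \cite{MiStYa00} weakened the notion of
genericity, and for Artinian ideals their condition is also necessary, see
\cite[Chapter 6]{MiSt05}. Charalambous and Tchernev \cite{ChTc03} defined the
Scarf complex of a map $\phi$ of multigraded free modules. By their main
result, \cite[Theorem 5.6]{ChTc03}, it is a minimal free resolution if $\phi$
is minimal, its degrees are generic in the sense of \cite{BaPeSt98}, and it
has uniform rank. They left open whether the genericity of \cite{MiStYa00}
suffices \cite[Remark 5.2(b)]{ChTc03}.

Later Tchernev \cite{Tc07} constructed for every $\phi$ a nonminimal
resolution, the T-resolution, from the matroid of the coefficient matrix. In
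\cite{ChTc10} the theorem was extended to uniform rank maps whose degrees are
of \emph{generic type}. For arbitrary maps of generic type that paper computes
the Betti numbers, but does not construct a minimal resolution. Minimal
resolutions of a different kind, with differentials that are sums over lattice
paths, are given for all monomial ideals in \cite{EaMiOr19}.

In this paper we define a Scarf complex $S_\bullet(\phi)$ inside the
T-resolution of an arbitrary minimal map $\phi$ of rank $r$. In uniform rank
it is the complex of \cite{ChTc03}. We call $\phi$ \emph{flat-generic} if, for
each proper flat $F$ of its matroid, the degrees of the columns outside $F$
have an exact Scarf complex in the sense of \cite{BaPeSt98}, and the columns
of $F$ below any of its faces are independent. Our main result,
Theorem \ref{T:main}, states that $S_\bullet(\phi)$ is the minimal free
resolution when $\phi$ is flat-generic. It also states that $\phi$ is
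flat-generic if and only if $S_\bullet(\phi^*)$ is exact, where $\phi^*$ is
obtained from $\phi$ by adjoining $r+1$ general columns in new variables. The
number $r+1$ cannot be lowered when $r\ge2$. The theorem contains the
exactness theorems for Scarf complexes quoted above. In uniform rank its
hypothesis is simply that deleting fewer than $r$ columns always leaves
monomials with an exact Scarf complex.

The question of \cite{ChTc03} has a negative answer for every $r\ge2$. The
definition of \cite{MiStYa00} asks for one strict divisor of certain least
common multiples. We show that in uniform rank $r$ it is enough to have $r$
strict divisors, that $r-1$ are not enough, and that $r$ are necessary for
modules of finite length generated in degree zero, in at least two variables.

We also characterize the exactness of $S_\bullet(\phi)$ itself for all modules
of finite length and for all maps of generic type. Two further improvements
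that one might hope for are false. For general $\phi$, even of uniform rank,
the degrees and the matroid do not determine whether $S_\bullet(\phi)$ is exact
(Example \ref{Ex:planes}). And there are combinatorially generic maps of rank
two whose minimal resolution is not obtained by choosing a subspace in each
component of the T-resolution (Example \ref{Ex:long}).

The paper is organized as follows. Section \ref{S:prelim} fixes notation and
recalls the T-resolution. In Section \ref{S:scarf} we construct the Scarf
complex. In Section \ref{S:cores} we obtain our main tool, a coresolution by
monomial ideals indexed by flats. Section \ref{S:generic} contains the
statement of Theorem \ref{T:main}, its consequences, and examples, and
Section \ref{S:proof} contains its proof. Modules of finite length are treated
in Section \ref{S:finite}, and maps of generic type in Section \ref{S:type}.

\section{Preliminaries}\label{S:prelim}

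Let $\Bbbk$ be a field, let $Q=\Bbbk[x_1,\dots,x_n]$ with its
$\mathbb N^n$-grading, and let $\m=(x_1,\dots,x_n)$. We order $\mathbb N^n$
componentwise by $\preceq$, write $\one_k$ for the $k$th unit vector, and set
$\one=\one_1+\dots+\one_n$. Whenever vectors in general position are needed we
take $\Bbbk$ infinite. Extending the field affects none of the exactness
properties considered below.

Let $\phi\colon E\lra G$ be a nonzero map of finite free $\mathbb N^n$-graded
modules with cokernel $M$. Fix a homogeneous basis $\e_1,\dots,\e_e$ of $E$,
and let $a_i$ be the degree of $\e_i$. We refer to the indices $i$ as
\emph{columns}. Setting all variables equal to $1$ turns $G$ into a vector
space $W$, and identifies $G_\a$ with a subspace $W_\a$ of $W$. In this way
$G\subseteq Q\otimes W$ and $\phi(\e_i)=x^{a_i}v_i$ with $v_i\in W$. The
vectors $v_i$ form the \emph{coefficient matrix}. They span a space $V$, whose
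dimension $r$ is the rank of $\phi$. The map has \emph{uniform rank} if any
$r$ of the $v_i$ are independent. We always assume that $\phi$ is a minimal
presentation of $M$. In particular
\begin{equation}\label{E:minimal}
a_i\ne0\quad\text{and}\quad
v_i\notin\operatorname{span}\{v_j\mid j\ne i,\ a_j\preceq a_i\}
\qquad\text{for all } i .
\end{equation}

More generally, a \emph{configuration} is a finite set $X$ of columns $i$,
each with a nonzero vector $v_i\in W$ and a degree $a_i\in\mathbb N^n$. Here
\eqref{E:minimal} is not required. For $I\subseteq X$ we write $V_I$ for the
span of the $v_i$ with $i\in I$, and $a_I$ for the join of their degrees, with
$a_\varnothing=0$. We set
\[
\rho(I)=\dim V_I,\qquad \nu(I)=|I|-\rho(I),\qquad
N_I=\sum_{i\in I}Q\,x^{a_i}v_i,\qquad J_I=(x^{a_i}\mid i\in I).
\]
Let $I_\a$ be the set of columns of degree $\preceq\a$. The component of $N_I$
in degree $\a$ is $V_{I\cap I_\a}$.

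We use the language of matroids \cite{Ox} for the vectors $v_i$. Thus we speak
of circuits, flats, connected sets, components, and contractions $X/F$. A
single column is connected. The \emph{corank} of a flat $F$ of $X$ is
$\rho(X)-\rho(F)$. Crapo's invariant \cite{Cr67} is
\[
\b(X)=(-1)^{\rho(X)}\sum_{I\subseteq X}(-1)^{|I|}\rho(I).
\]
It vanishes if there is a loop. For $|X|\ge2$ it is nonzero exactly when $X$
is connected, and it is unchanged by duality. If $w$ is neither a loop nor a
coloop then $\b(X)=\b(X\smsm w)+\b(X/w)$.

A \emph{facet} of a connected set $X$ is a connected subset $K$ with
$\nu(K)=\nu(X)-1$.

\begin{lemma}\label{L:facets}
Let $X$ be connected with $\nu(X)\ge1$. Every proper subset of $X$ has smaller
nullity $\nu$. If $\nu(X)\ge2$, the union of any two distinct facets is $X$.
\end{lemma}

\begin{proof}
For $Y\subseteq Y'$ we have $\nu(Y)\le\nu(Y')$, with equality exactly when no
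circuit of $Y'$ meets $Y'\smsm Y$. Every element of $X$ lies on a circuit,
which gives the first claim. Let $K\neq K'$ be facets of positive nullity. By
the first claim $K'\not\subseteq K$, so some circuit of $K'$ is not contained
in $K$. Hence $\nu(K\cup K')=\nu(X)$, and $K\cup K'=X$.
\end{proof}

We need the following properties of Tchernev's T-complex.

\begin{theorem}[Tchernev \cite{Tc07}]\label{T:T}
To a finite family of nonzero vectors $v_i$ one can attach explicitly a vector
space $T_I$ for each nonempty connected set $I$, and a linear map
$\partial_{I,K}\colon T_I\lra T_K$ for each facet $K$ of $I$. They depend only
on the vectors in $I$, and $T_{\{i\}}=\Bbbk\e_i$. For every set $Y$ of columns
\[
T(Y)=\bigoplus_{I\subseteq Y}T_I,\qquad
\text{with $T_I$ in homological degree $\nu(I)$},
\]
is a complex, and the map $\e_i\mapsto v_i$ makes it a resolution of $V_Y$.
\end{theorem}

Taking Euler characteristics and applying M\"obius inversion gives
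$\dim T_I=\b(I)$, as observed in \cite{Be09}. Replacing each $T_I$ by
$Q(-a_I)\otimes T_I$ and homogenizing the maps gives a free resolution of
$N_Y$. For the set of all columns of $\phi$ we append $G$ to it, and obtain the
\emph{T-resolution} $T_\bullet(\phi)$ of $M$. In it $T_I$ has homological
degree $\nu(I)+1$. In uniform rank $T_\bullet(\phi)$ is the Taylor complex of
\cite{ChTc03}, see \cite{Tc07}.

For a configuration $X$ we set
\[
\HH^q(X)=\Tor^Q_{\nu(X)-q}(N_X,\Bbbk)_{a_X}.
\]
These spaces are the homology of the quotient of $T(X)$ spanned by the $T_I$
with $a_I=a_X$. Thus $\HH^q(X)=0$ for $q<0$. When $X$ is connected,
\begin{equation}\label{E:H0}
\HH^0(X)=\{t\in T_X\mid \partial_{X,K}(t)=0
\text{ for all facets $K$ with } a_K=a_X\}.
\end{equation}

Finally, we recall the monomial case. For a set $Y$ of columns, the Taylor
resolution shows that $\Tor_j(Q/J_Y,\Bbbk)_\a$ is the homology of a complex
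whose basis in degree $j$ consists of the $\sigma\subseteq Y$ with
$|\sigma|=j$ and $a_\sigma=\a$. A \emph{Scarf face} of $Y$ is a subset whose
degree is the degree of no other subset of $Y$. We call $Y$ a \emph{Scarf set}
if the subcomplex of the Taylor complex on the Scarf faces resolves $Q/J_Y$.
Redundant monomials are not discarded here. The Tor above is nonzero for
$j=|Y\cap I_\a|$ exactly when $Y\cap I_\a$ is a Scarf face of degree $\a$.
Hence $Y$ is a Scarf set if and only if, for every $\a$, it vanishes for all
other $j$.

\section{The Scarf complex of an arbitrary map}\label{S:scarf}

\begin{definition}
A nonempty set $X$ of columns of $\phi$ is a \emph{block} if it is a connected
component of $I_{a_X}$. The \emph{Scarf complex} $S_\bullet(\phi)$ has $S_0=G$
and
\[
S_i=\bigoplus_{\substack{X\text{ a block}\\ \nu(X)=i-1}}
Q(-a_X)\otimes \HH^0(X)\ \subseteq\ T_i(\phi)\qquad\text{for } i\ge1,
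\]
with $\HH^0(X)\subseteq T_X$ as in \eqref{E:H0}. Its differential is the
restriction of that of $T_\bullet(\phi)$.
\end{definition}

By \eqref{E:minimal} every single column is a block, so $S_1=E$. The ranks of
the other terms are computed in Corollary \ref{C:ranks}.

\begin{proposition}\label{P:scarf}
Let $F_\bullet$ be the minimal free resolution of $M$.
\begin{enumerate}
\item $S_\bullet(\phi)$ is a subcomplex of $T_\bullet(\phi)$, and its
differentials have entries in $\m$.
\item $S_\bullet(\phi)$ embeds in $F_\bullet$ with free quotient. The rank of
$F_i/S_i$ is the sum of the dimensions of the spaces $\HH^q(X)$, where $X$ is
a block, $q\ge1$, and $\nu(X)-q=i-1$.
\end{enumerate}
In particular, $S_\bullet(\phi)$ is exact if and only if $\HH^q(X)=0$ for all
blocks $X$ and all $q\ge1$, and then it is the minimal free resolution of $M$.
\end{proposition}

\begin{proof}
(1) Let $X$ be a block, let $t\in\HH^0(X)$, and let $K$ be a facet with
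$\partial_{X,K}(t)\ne0$. Then $a_K\ne a_X$, which gives the claim on the
entries. We must show that $K$ is a block and that
$\partial_{X,K}(t)\in\HH^0(K)$. This is clear if $K$ is a single column, so
assume $\nu(X)\ge2$.

The set $Y=X\cap I_{a_K}$ is a proper subset of $X$ containing $K$. By
Lemma \ref{L:facets} we have $\nu(Y)=\nu(K)$, so the elements of $Y\smsm K$
are coloops of $Y$, and $K$ is a component of $Y$. Since $X$ is a component of
$I_{a_X}$, the set $Y$ is a union of components of $I_{a_K}$. Thus $K$ is a
block.

Let $L$ be a facet of $K$ with $a_L=a_K$. Any other facet $K'$ of $X$
containing $L$ satisfies $a_{K'}\succeq a_K$ and $K\cup K'=X$. Hence
$a_{K'}=a_X$ and $\partial_{X,K'}(t)=0$. The $T_L$-component of the equation
$\partial^2t=0$ is therefore $\partial_{K,L}\partial_{X,K}(t)=0$.

(2) A connected set of degree $\a$ lies in a unique component of $I_\a$, and
that component is a block of degree $\a$. Hence for $i\ge1$
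\[
\Tor_i(M,\Bbbk)_\a=\bigoplus_{X\text{ a block of degree }\a}
\HH^{\nu(X)-i+1}(X),
\]
and $S_\bullet(\phi)\otimes_Q\Bbbk$ maps isomorphically onto the summands
$\HH^0(X)$. So the composite of the inclusion with a homotopy equivalence
$T_\bullet(\phi)\lra F_\bullet$ is injective modulo $\m$. It is therefore
split injective in each homological degree, and the rank formula follows.
\end{proof}

\begin{remark}
Suppose that $\phi$ has uniform rank. The dependent blocks are then the sets
$X=I_\a$ with more than $r$ elements. Up to one-dimensional factors $T_X$ is
the divided power $D_{|X|-r-1}V^*$. For $|X|\ge r+2$ the map
$\partial_{X,X\smsm c}$ is, up to sign, contraction with $v_c$. Thus
\eqref{E:H0} gives $D_{|X|-r-1}(V/V_C)^*$, where
$C=\{c\in X\mid a_{X\smsm c}=a_X\}$. For $|X|=r+1$ the same formula holds by
\eqref{E:minimal}. These spaces form the Scarf system of \cite{ChTc03}, so the
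two Scarf complexes agree.
\end{remark}

\section{A coresolution by monomial ideals}\label{S:cores}

In this section $X$ is a connected configuration with $|X|\ge2$ and
$a_X\ne0$. We compare $N_X$ with the ideals $J_{X\smsm F}$ by applying
Theorem \ref{T:T} to the dual matroid.

\begin{proposition}\label{P:cores}
There is an exact sequence of multigraded modules
\[
0\lra N_X\lra R^1\lra R^2\lra\cdots\lra R^{\rho(X)}\lra0,\qquad
R^c=\bigoplus_F \bigl(J_{X\smsm F}\bigr)^{\oplus\b(X/F)},
\]
where the sum is over the flats $F$ of $X$ of corank $c$.
\end{proposition}

\begin{proof}
Embed $V_X^*$ in $\Bbbk^X$ by $\lambda\mapsto(\lambda(v_i))_{i\in X}$. Let
$u_i$ be the image of the $i$th unit vector in $\Bbbk^X/V_X^*$. The $u_i$
represent the dual matroid, and are nonzero because $X$ has no coloops. For
$I\subseteq X$ the space of linear relations among the $u_i$ with $i\notin I$
is $(V_X/V_I)^*$. By Theorem \ref{T:T} it is resolved by the part of positive
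homological degree of the T-complex of these $u_i$.

A set $X\smsm F$ is connected and dependent in the dual matroid exactly when
$X/F$ is connected and has at least two elements. As $X$ has no coloops, this
means that $F$ is a proper flat with $\b(X/F)\ne0$. The corresponding space in
the T-complex has dimension $\b(X/F)$, and its homological degree is the
corank of $F$. Let $D_F$ be its dual.

We obtain a cochain complex $D=\bigoplus_F D_F$, graded by corank, whose
differential maps $D_F$ to spaces $D_{F'}$ with $F'\subset F$. For each $I$
the quotient complex $\bigoplus_{F\supseteq I}D_F$ has cohomology only in
degree $1$, where it is $V_X/V_I$. The projection from $D$, which is the case
$I=\varnothing$, induces the natural map $V_X\lra V_X/V_I$. Hence the
subcomplex $\bigoplus_{F\not\supseteq I}D_F$ has cohomology only in degree
$1$, where it is $V_I$.

Now $R=\bigoplus_F J_{X\smsm F}\otimes D_F$ is a subcomplex of $Q\otimes D$.
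The ideal $J_{X\smsm F}$ is nonzero in degree $\g$ exactly when
$F\not\supseteq X\cap I_\g$. So in degree $\g$ the complex $R$ is a
coresolution of $V_{X\cap I_\g}=(N_X)_\g$.
\end{proof}

For a proper flat $F$ of $X$ set
\[
L^q(F)=\Tor_{|X|-\rho(F)-q}\bigl(Q/J_{X\smsm F},\Bbbk\bigr)_{a_X}.
\]
Homological degree $j$ corresponds to $q=\nu(F)+\bigl(|X\smsm F|-j\bigr)$, and
only $j\le|X\smsm F|$ can occur. Therefore $L^q(F)=0$ for all $q\ge1$ if and
only if
\begin{equation}\label{E:good}
\Tor_j(Q/J_{X\smsm F},\Bbbk)_{a_X}=0\quad
\text{unless $j=|X\smsm F|$ and $F$ is independent.}
\end{equation}

Let $F$ have corank $c$. Since $a_X\ne0$, the space
$\Tor_j(Q/J_{X\smsm F},\Bbbk)_{a_X}$ equals
$\Tor_{j-1}(J_{X\smsm F},\Bbbk)_{a_X}$. In the hypertor spectral sequence of
Proposition \ref{P:cores} it contributes to $\Tor_{j-c}(N_X,\Bbbk)_{a_X}$. So
this spectral sequence takes the form
\begin{equation}\label{E:ss}
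\bigoplus_{F\text{ of corank }c}L^q(F)^{\oplus\b(X/F)}
\ \Longrightarrow\ \HH^q(X),
\end{equation}
and each of its differentials raises $q$ by one and raises $c$.

\begin{corollary}\label{C:hyper}
Suppose that \eqref{E:good} holds for all flats of corank at least $2$. Then
$\HH^q(X)=0$ for all $q\ge1$ if and only if \eqref{E:good} also holds for all
flats of corank $1$.
\end{corollary}

\begin{proof}
The only terms of \eqref{E:ss} with $q\ge1$ have $c=1$. No nonzero
differential can enter or leave them, and $\b(X/F)=1$ for flats of corank $1$.
\end{proof}

The next corollary is a form of the main result of \cite{ChTc10}.

\begin{corollary}\label{C:interval}
Suppose that the subsets of $X$ of degree $a_X$ are exactly those containing a
set $A$, and let $C=X\smsm A$. Then $\HH^q(X)=0$ for $q\ne\nu(C)$, and
$\dim\HH^{\nu(C)}(X)=\b(X/C)$.
\end{corollary}

\begin{proof}
The subsets of $X\smsm F$ of degree $a_X$ are those between $A$ and
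$X\smsm F$. They form a zero or exact complex unless $F=C$, in which case
there is just one, with $q=\nu(C)$. If $C$ is a flat we apply \eqref{E:ss}. If
it is not, then all terms of \eqref{E:ss} vanish, and $\b(X/C)=0$ because
$X/C$ has a loop.
\end{proof}

\begin{corollary}\label{C:ranks}
Let $C\subseteq X$ be a set such that a facet $K$ of $X$ has degree $a_X$ if
and only if $X\smsm K\subseteq C$. Then $\dim\HH^0(X)=\b(X/C)$ if $C$ is
independent, and $\HH^0(X)=0$ otherwise. When $X$ is a block of $\phi$ one can
take for $C$ the union of the sets $X\smsm K$ over the facets $K$ of degree
$a_X$.
\end{corollary}

\begin{proof}
If $C=X$ then $\HH^0(X)$ is the top homology of $T(X)$, which is zero.
Otherwise regrade $X$, giving degree $0$ to the columns in $C$ and the degrees
of distinct variables to the others. By \eqref{E:H0} this does not change
$\HH^0(X)$, and Corollary \ref{C:interval} applies.

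For the last claim, if $\nu(X)\ge2$ then the complements of distinct facets
are disjoint by Lemma \ref{L:facets}. If $\nu(X)=1$ then no facet has degree
$a_X$ by \eqref{E:minimal}, and $C=\varnothing$.
\end{proof}

\section{Flat-generic maps}\label{S:generic}

\begin{definition}\label{D:flatgeneric}
The map $\phi$ is \emph{flat-generic} if the following hold for every proper
flat $F$ of its set of columns:
\begin{enumerate}
\item the set $Y$ of columns outside $F$ is a Scarf set;
\item for every Scarf face $\sigma$ of $Y$, the set $F\cap I_{a_\sigma}$ is
independent.
\end{enumerate}
\end{definition}

The intersections of $I_\a$ with the proper flats are the flats of $I_\a$ of
rank less than $r$. By the last paragraph of Section \ref{S:prelim}, the map
$\phi$ is therefore flat-generic if and only if, for every $\a$ and every flat
$F$ of $I_\a$ with $\rho(F)<r$,
\begin{equation}\label{E:local}
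\Tor_j(Q/J_{I_\a\smsm F},\Bbbk)_\a=0\quad
\text{unless $j=|I_\a\smsm F|$ and $F$ is independent.}
\end{equation}
This condition is automatic if $\a=0$ or $\a\ne a_{I_\a}$.

\begin{definition}
Vectors $w_0,\dots,w_r\in V$ are \emph{general} if no $w_j$ lies in a proper
subspace of $V$ spanned by some of the $v_i$ and the other $w_l$. Let
$Q^*=Q[y_0,\dots,y_r]$. A \emph{frame extension} $\phi^*$ of $\phi$ is the map
to $Q^*\otimes V$ whose columns are the $x^{a_i}v_i$ and the $y_jw_j$, for
general vectors $w_0,\dots,w_r$.
\end{definition}

The map $\phi^*$ is again minimal. We can now state our main result.

\begin{theorem}\label{T:main}
Let $\phi$ be a minimal multigraded presentation of $M$, and let $\phi^*$ be
any frame extension of $\phi$. The following are equivalent:
\begin{enumerate}
\item $\phi$ is flat-generic;
\item the Scarf complex $S_\bullet(\phi^*)$ is exact.
\end{enumerate}
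When they hold, $S_\bullet(\phi)$ is the minimal free resolution of $M$.
\end{theorem}

The proof is given in Section \ref{S:proof}. In uniform rank the proper flats
are the sets with fewer than $r$ elements, and they are independent. So we
obtain the following.

\begin{corollary}\label{C:uniform}
Let $\phi$ have uniform rank $r$. Then $S_\bullet(\phi^*)$ is exact if and
only if deleting fewer than $r$ columns always leaves a Scarf set. In that
case $S_\bullet(\phi)$ is the minimal free resolution of $M$. \qed
\end{corollary}

For $r=1$ the hypothesis says just that the monomial ideal is resolved by its
Scarf complex. Next we compare flat-genericity with earlier notions. For
$\a\in\mathbb N^n$ let $\a'$ be obtained by lowering each nonzero coordinate
by one. The columns in $I_{\a'}$ are said to be \emph{strictly below} $\a$.
Two distinct columns are \emph{tied} if they have the same positive degree in
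some variable.

\begin{definition}
The map $\phi$ is \emph{$m$-generic} if at least $m$ columns are strictly
below the join of the degrees of any two tied columns. It is
\emph{combinatorially generic} \cite{ChTc03} if no two columns are tied. It is
of \emph{generic type} \cite{ChTc10} if, for each set $I$ of columns, the sets
of degree $a_I$ have a least element.
\end{definition}

Thus $1$-genericity is the condition of \cite{MiStYa00}. A combinatorially
generic map is of generic type, and is $m$-generic for all $m$.

\begin{corollary}\label{C:MSY}
Suppose that each set $I_\a$ is independent or spans $V$, as is the case in
uniform rank. If $\phi$ is $r$-generic or of generic type, then it is
flat-generic, and $S_\bullet(\phi)$ is the minimal free resolution of $M$.
\end{corollary}

\begin{proof}
We check \eqref{E:local} for $B=I_\a$ with $\a=a_B\ne0$. If $I_{\a'}$ spans
$V$, it contains a column $c\notin F$. Adding or removing $c$ does not affect
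whether a subset of $B\smsm F$ has degree $\a$. The complex of these subsets
is then exact, and \eqref{E:local} holds.

Suppose that $I_{\a'}$ does not span $V$, so that it has fewer than $r$
elements. If $\phi$ is $r$-generic, then each nonzero coordinate of $\a$ is
attained by only one column of $B$. So under either hypothesis there is a
least set $A$ of degree $\a$. As in the proof of Corollary \ref{C:interval},
the Tor in \eqref{E:local} vanishes unless $F=B\smsm A$ and $j=|A|$. No column
of $A$ has degree $\preceq a_{B\smsm A}$, since it could then be removed from
$B$ without changing the degree. Hence $F=I_{a_F}$. This set does not span
$V$, so it is independent.
\end{proof}

The corollary contains \cite[Theorems 5.6 and 6.1]{ChTc03}, their extension to
generic type in \cite{ChTc10}, and the exactness statement in
\cite[Theorem 1.5]{MiStYa00}. The following example shows that $r$ cannot be
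replaced by $r-1$. In particular, it answers the question in
\cite[Remark 5.2(b)]{ChTc03} in the negative. The degrees are adapted from an
ideal that is used in \cite{ChTc10} to compare notions of genericity.

\begin{example}\label{Ex:MSY}
Let $r\ge2$ and $n=3$. Take any $r\times(r+2)$ coefficient matrix of uniform
rank $r$, let $G=Q\otimes V$, and give the columns the degrees
\[
(r+1,0,r),\quad (r,r+1,0),\quad (0,r+1,r),\quad
(j,r-j,j)\ \text{ for } 1\le j\le r-1 .
\]
The degrees are pairwise incomparable, so $\phi$ is minimal. The third column
is tied with the first and with the second, and there are no other ties. The
last $r-1$ columns are strictly below both joins, so $\phi$ is
$(r-1)$-generic. Every set of $r+1$ columns has degree $(r+1,r+1,r)$, except
the one omitting the first column. Thus only one circuit is a block, and $S_2$
has rank one. But $\Ker\phi$ has rank two, so $S_\bullet(\phi)$ is not exact.
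\end{example}

The next two examples explain the form of Theorem \ref{T:main}.

\begin{example}
For $r\ge2$ it would not be enough to adjoin $r$ columns. Let $\phi$ be $x$
times the identity matrix of size $r$. It is not flat-generic, as
$F=\varnothing$ shows. Adjoin general columns $y_1w_1,\dots,y_rw_r$. In the
basis $w_1,\dots,w_r$ the image is the direct sum of the ideals $(x,y_j)$. Its
minimal resolution has length one, with a single syzygy in each degree $xy_j$.
The columns below $xy_j$ form a circuit, which is a block. By
Proposition \ref{P:scarf} the Scarf complex of the extended map is exact.
\end{example}

\begin{example}\label{Ex:planes}
The degrees and the matroid do not determine whether $S_\bullet(\phi)$ is
exact. Let $V=\Bbbk^3$, and let
\[
\phi=(xv_1,\ xv_2,\ yv_3,\ yv_4,\ zv_5,\ zv_6)
\]
have uniform rank $3$. The dependent blocks are three circuits and the set of
all columns, which contributes nothing. So $S_\bullet(\phi)$ has the form
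$0\to Q^3\to Q^6\to Q^3$. Consider the three planes $V_{\{1,2\}}$,
$V_{\{3,4\}}$, $V_{\{5,6\}}$. If their intersection is zero, then the image of
$\phi$ is isomorphic to $(y,z)\oplus(x,z)\oplus(x,y)$, and $S_\bullet(\phi)$
is exact by Proposition \ref{P:scarf}. If they share a line, then $M$ has a
nonzero socle, so it has projective dimension $3$ and $S_\bullet(\phi)$ is not
exact. Both cases occur in uniform rank, as one sees by choosing two general
vectors in each of three distinct planes.
\end{example}

\section{The proof of Theorem \ref{T:main}}\label{S:proof}

Suppose first that $\phi$ is flat-generic. Let $X$ be a block with $|X|\ge2$,
let $\a=a_X$, and let $F$ be a proper flat of $X$. Then $F\cup(I_\a\smsm X)$
is a flat of $I_\a$ of rank less than $r$, with complement $X\smsm F$. So
\eqref{E:local} implies \eqref{E:good}, and Corollary \ref{C:hyper} gives
$\HH^q(X)=0$ for $q\ge1$. By Proposition \ref{P:scarf} the complex
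$S_\bullet(\phi)$ is the minimal free resolution of $M$.

For a set $P$ of new columns of $\phi^*$, write $(\a,P)$ for the degree of
$x^\a\prod_{j\in P}y_j$. If $Y$ is a set of old columns, then tensoring with
the Koszul complex on the $y_j$ gives
\begin{equation}\label{E:kunneth}
\Tor^{Q^*}_{j+|P|}(Q^*/J_{Y\cup P},\Bbbk)_{(\a,P)}\cong
\Tor^Q_j(Q/J_Y,\Bbbk)_\a .
\end{equation}
Condition \eqref{E:local} for $\phi^*$ needs checking only in the degrees
$(\a,P)$, and only for flats $F$ containing no new column, since otherwise the
Tor vanishes. For these it follows from \eqref{E:kunneth} and the same
condition for $\phi$. Thus $\phi^*$ is flat-generic, and the first paragraph
shows that (1) implies (2).

For the converse we use the following setting. Let $V$ be a vector space of
dimension $r\ge1$. Let $B$ be a nonempty configuration in $V$, not necessarily
spanning it, and let $\a=a_B$. Let $w_0,\dots,w_r\in V$ be general with
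respect to $B$, and regard them as new columns with the degrees of
$y_0,\dots,y_r$. For a set $P$ of at least two new columns put
\[
K^q(P)=\Tor_{|B|+|P|-r-q}(N_{B\cup P},\Bbbk)_{(\a,P)} .
\]
There are two cases.

(a) If $\rho(B)+|P|\le r$, then every new column is a coloop of $B\cup P$. No
connected set contains $P$, so $K^q(P)=0$ for all $q$.

(b) If $\rho(B)+|P|>r$, choose $w\in P$. The other columns of $B\cup P$ span
$V$, so each of them lies in a basis avoiding $w$. Such a basis forms a
circuit with $w$. Hence $B\cup P$ is connected of rank $r$, and
$K^q(P)=\HH^q(B\cup P)$.

In both cases $K^q(P)=0$ for $q<0$.

\begin{lemma}\label{L:K0}
Let $C=\{c\in B\mid a_{B\smsm c}=\a\}$. Then
$\dim K^0(P)=\b\bigl((B\cup P)/C\bigr)$ if $C$ is independent, and $K^0(P)=0$
otherwise.
\end{lemma}

\begin{proof}
Let $X=B\cup P$. In case (a) the matroid $X/C$ has at least two elements and a
coloop, so $\b(X/C)=0$. In case (b) we check the hypothesis of
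Corollary \ref{C:ranks}. If a facet $K$ has degree $a_X$, then clearly
$X\smsm K\subseteq C$. Conversely, suppose $X\smsm K\subseteq C$. Then $K$ is
connected and contains $P$, so a new column lies on a circuit of $K$. Hence
$K$ spans $V$. As $\nu(K)=\nu(X)-1$, the set $X\smsm K$ is a single element of
$C$, and $a_K=a_X$.
\end{proof}

Suppose now that $r\ge2$, and let $w=w_r$. The images in $V/\Bbbk w$ of the
vectors of $B$ are nonzero, and the images of $w_0,\dots,w_{r-1}$ are general.
So we are again in the above setting, with $r-1$ in place of $r$. We write
$\overline K^q(P)$ for the corresponding spaces.

\begin{lemma}\label{L:les}
For every set $P$ of at least two of the columns $w_0,\dots,w_{r-1}$ there is
an exact sequence
\[
\cdots\to K^{q-1}(P)\to\overline K^q(P)\to K^q(P\cup w)\to K^q(P)\to
\overline K^{q+1}(P)\to\cdots .
\]
The map $K^0(P\cup w)\to K^0(P)$ is surjective.
\end{lemma}

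\begin{proof}
Let $y=y_r$, and let $Q'$ be the polynomial ring in the other variables. Let
$N'=N_{B\cup P}$, taken over $Q'$, and let $N''=N'+Q'w$. Then
\[
N_{B\cup P\cup w}=N'\oplus yN''\oplus y^2N''\oplus\cdots .
\]
The variable $y$ is a nonzerodivisor on this module, and the part of
$y$-degree one of its quotient by $y$ is $N''/N'$. Therefore
\[
\Tor^{Q^*}_j(N_{B\cup P\cup w},\Bbbk)_{(\a,P\cup w)}\cong
\Tor^{Q'}_j(N''/N',\Bbbk)_{(\a,P)} .
\]
The module $N''/Q'w$ is the module of the configuration $B\cup P$ in
$V/\Bbbk w$. It has the same Tor as $N''$ in the nonzero degree $(\a,P)$,
because $Q'w$ is free and generated in degree $0$. The required sequence is
now the long exact sequence of $0\to N'\to N''\to N''/N'\to0$.

For the surjectivity we may assume $K^0(P)\ne0$. Then we are in case (b), and
by Lemma \ref{L:K0} the set $C$ is independent and $\b((B\cup P)/C)\ne0$. In
particular $C$ does not span $V$. So $C$ remains independent in $V/\Bbbk w$,
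and $w$ is neither a loop nor a coloop of $(B\cup P\cup w)/C$.
Lemma \ref{L:K0} and the recursion for $\b$ give
\[
\dim K^0(P\cup w)=\dim K^0(P)+\dim\overline K^0(P).
\]
Since $0\to\overline K^0(P)\to K^0(P\cup w)\to K^0(P)$ is exact, the last map
is surjective.
\end{proof}

The induction in the next proof is modelled on the hyperplane section argument
in the theory of Castelnuovo--Mumford regularity.

\begin{proposition}\label{P:converse}
Suppose that $K^q(P)=0$ for all $q\ge1$ and all sets $P$ of at least two new
columns. Let $F$ be a flat of $B$ with $\rho(F)<r$. Then
$\Tor_j(Q/J_{B\smsm F},\Bbbk)_\a=0$ unless $j=|B\smsm F|$ and $F$ is
independent.
\end{proposition}

\begin{proof}
We use induction on $r$. Suppose first that $\rho(F)\le r-2$, so that $r\ge2$.
Lemma \ref{L:les} gives $\overline K^q(P)=0$ for all $q\ge1$, where the case
$q=1$ uses the surjectivity. Thus the hypothesis holds in $V/\Bbbk w$. For
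$c\in B$ the space $V_{F\cup c}$ is proper, so it does not contain $w$. Hence
$F$ remains a flat of $B$ in $V/\Bbbk w$, with the same rank, and the claim
follows from the induction hypothesis.

Now let $X$ consist of $B$ and all $r+1$ new columns. It is connected of rank
$r$, and $\HH^q(X)=0$ for $q\ge1$. Condition \eqref{E:good} is trivial for a
flat of $X$ containing a new column. The other proper flats of $X$ are exactly
the flats of $B$ of rank less than $r$. By \eqref{E:kunneth}, condition
\eqref{E:good} for such a flat is the assertion of the proposition. We have
proved it in corank at least $2$, and Corollary \ref{C:hyper} gives it in
corank $1$.
\end{proof}

To finish the proof of Theorem \ref{T:main}, suppose that $S_\bullet(\phi^*)$
is exact. Let $B=I_\a$ with $\a=a_B\ne0$. In case (b) the set $B\cup P$ is
connected and consists of all columns of degree $\preceq(\a,P)$, so it is a
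block of $\phi^*$. By Proposition \ref{P:scarf} the hypothesis of
Proposition \ref{P:converse} holds. Its conclusion is \eqref{E:local}, so
$\phi$ is flat-generic. \qed

\section{Modules of finite length}\label{S:finite}

For modules of finite length no extension of $\phi$ is needed, and the
behavior of Example \ref{Ex:planes} does not occur. We assume $n\ge2$. For
$n=1$ the map $\phi$ is injective and there is nothing to prove. As in the
monomial case \cite[Chapter 6]{MiSt05}, the method is to move an element of
$M$ up to the socle.

Let $X$ be a component of $I_{\a+\one}$, and let $A_k$ be the set of columns
of $X$ whose degree in $x_k$ is $\a_k+1$. We call $(X,\a)$ a \emph{corner} if
\begin{equation}\label{E:corner}
\bigcap_{k=1}^nV_{X\cap I_{\a+\one_k}}\ \ne\ V_{X\cap I_\a}.
\end{equation}

\begin{theorem}\label{T:finite}
Let $M$ have finite length. The following are equivalent:
\begin{enumerate}
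\item $S_\bullet(\phi)$ is the minimal free resolution of $M$;
\item $\nu(X)=n-1$ for every corner $(X,\a)$;
\item whenever $X$ is a component of $I_{\a+\one}$ and
$V_{X\cap I_{\a+\one_k}}\cap W_\a\ne V_{X\cap I_\a}$ for some $k$, the set
$X\cap I_\a$ is independent and $\nu(X\smsm A_k)\ge\nu(X)-1$ for that $k$.
\end{enumerate}
\end{theorem}

Condition (3) depends only on the degrees of the basis elements of $E$ and
$G$, and on the matroid of the coefficient matrix augmented by an identity
matrix.

\begin{proof}
The quotient of the two sides of \eqref{E:corner} is the socle of
$(Q\otimes W)/N_X$ in degree $\a$, which is
$\Tor_{n-1}(N_X,\Bbbk)_{\a+\one}$. So the corners correspond to the blocks $X$
with $\HH^{\nu(X)-n+1}(X)\ne0$. By Proposition \ref{P:scarf}, condition (2)
means that $S_n=F_n$, and it follows from (1).

Conversely, suppose that $S_n=F_n$ but $S_\bullet\ne F_\bullet$. Let $i<n$ be
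the largest index with $S_i\ne F_i$. The dual of $F_i/S_i$ is a nonzero direct
summand of $F_i^*$ consisting of cocycles. They are coboundaries because
$\Ext^i(M,Q)=0$, so they lie in $\m F_i^*$. This is impossible. Hence (1) and
(2) are equivalent.

Let $(X,\a)$ be a corner, and let $v$ lie in the left side of \eqref{E:corner}
but not in the right. For each $l$ choose a coefficient vector $c_l\in\Bbbk^X$
supported on $X\cap I_{\a+\one_l}$ that expresses $v$. Then $c_l$ is nonzero
on $A_l$ and zero on $A_k$ for $k\ne l$. Thus
\[
Z'=\Bigl\{\sum\nolimits_l\lambda_lc_l\ \Big|\ \sum\nolimits_l\lambda_l=0\Bigr\}
\]
is a subspace of dimension $n-1$ of the space $Z(X)$ of linear relations among
the vectors of $X$. We have $\nu(X)=n-1$ if and only if $Z(X)=Z'$. Note also
that $\nu(X)-\nu(X\smsm A_k)$ is the rank of the restriction map
$Z(X)\lra\Bbbk^{A_k}$.

Assume (3), and let $(X,\a)$ be a corner. Since $v$ lies in
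$\bigcap_kW_{\a+\one_k}=W_\a$, condition (3) applies for every $k$. So the
image of $Z(X)$ in $\Bbbk^{A_k}$ is spanned by the restriction of $c_k$. Given
$z\in Z(X)$, choose $\lambda_k$ so that $z-\sum\lambda_kc_k$ vanishes on every
$A_k$. This vector is supported on $X\cap I_\a$ and expresses
$-(\sum\lambda_k)v$. Hence $\sum\lambda_k=0$, and the vector is a relation on
an independent set, so it is zero. Thus $z\in Z'$, which proves (2).

Assume (2), and let $X$, $\a$, $k$ be as in (3). Choose
$v\in V_{X\cap I_{\a+\one_k}}\cap W_\a$ outside $V_{X\cap I_\a}$. As $X$ is a
component, $v\notin V_{I_\a}$. Since $M$ has finite length, there is a maximal
$\g\succeq\a$ with $\g_k=\a_k$ and $v\notin V_{I_\g}$. Then
$v\in V_{I_{\g+\one_l}}$ for all $l$. Let $Y$ be the component of
$I_{\g+\one}$ containing $X$. The vector $v$ shows that $(Y,\g)$ is a corner,
so $Z(Y)$ is the space $Z'$ of this corner. An element $\sum\lambda_lc_l$ of
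it vanishes on the columns of $x_l$-degree $\g_l+1$ exactly when
$\lambda_l=0$. It follows that $Y\cap I_\g$ is independent, and that the
restriction of $Z(Y)$ to the columns of $x_k$-degree $\a_k+1$ has rank at most
one. Both properties pass to the subset $X$, which proves (3).
\end{proof}

For $r=1$ the next result is the known characterization of Artinian ideals
with a Scarf resolution \cite[Chapter 6]{MiSt05}.

\begin{corollary}\label{C:finite}
Let $M$ have finite length and be generated in degree $0$, and let $\phi$ have
uniform rank $r$. Then $S_\bullet(\phi)$ is exact if and only if $\phi$ is
$r$-generic, and this holds if and only if $\phi$ is flat-generic.
\end{corollary}

\begin{proof}
By Corollary \ref{C:MSY} and Theorem \ref{T:main} it suffices to show that
exactness implies $r$-genericity. Here $V=W$, and $M_\g\ne0$ exactly when
$|I_\g|<r$. Suppose that two columns are tied in $x_k$, that the join of their
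degrees is $\a$, and that $|I_{\a'}|<r$. Choose a maximal $\g\succeq\a'$ with
$\g_k=\a_k-1$ and $|I_\g|<r$. Then choose $\delta=\g+t\one_k$ with $t\ge0$
maximal such that $|I_\delta|<r$.

Each $I_{\delta+\one_l}$ has at least $r$ elements, and the sets
$I_{\delta+\one_l}\smsm I_\delta$ are disjoint. So $X=I_{\delta+\one}$
satisfies
\[
|X|\ge r+(n-1)(r-|I_\delta|)>r .
\]
Thus $X$ is connected and $(X,\delta)$ is a corner. Theorem \ref{T:finite}
gives $|X|=r+n-1$. It follows that $|I_\delta|=r-1$, that
$I_{\delta+\one_l}=I_\delta\cup\{p_l\}$ for a single column $p_l$, and that
$X=I_\delta\cup\{p_1,\dots,p_n\}$.

For $l\ne k$ the subset $I_{\g+\one_l}$ of $I_{\delta+\one_l}$ has at least
$r$ elements, so the two sets are equal. Hence every column of $X$ other than
$p_k$ has $x_k$-degree less than $\a_k$. But both tied columns lie in $X$ and
have $x_k$-degree $\a_k$, a contradiction.
\end{proof}

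\section{Maps of generic type}\label{S:type}

Finally, we keep the hypothesis of \cite{ChTc10} on the degrees, and determine
exactly what is required of the matroid. Let $\phi$ be of generic type. For a
block $X$ let $C(X)$ be the complement in $X$ of the least set of degree
$a_X$.

\begin{theorem}\label{T:type}
Let $\phi$ be of generic type. Then $S_\bullet(\phi)$ is the minimal free
resolution of $M$ if and only if $C(X)$ is independent for every block $X$
with $\b\bigl(X/C(X)\bigr)\ne0$.
\end{theorem}

\begin{proof}
If $X$ is a single column then $C(X)=\varnothing$ and $\HH^q(X)=0$ for
$q\ge1$. For the other blocks, Corollary \ref{C:interval} shows that some
$\HH^q(X)$ with $q\ge1$ is nonzero exactly when $\nu(C(X))\ge1$ and
$\b(X/C(X))\ne0$. Now apply Proposition \ref{P:scarf}.
\end{proof}

This identifies the weakest hypothesis on the coefficient matrix alone that
can replace uniform rank in \cite[Theorem 5.6]{ChTc03}.

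\begin{corollary}
Fix a coefficient matrix with no zero column. The Scarf complex is exact for
every minimal combinatorially generic map with this coefficient matrix if and
only if its matroid is a direct sum of uniform matroids.
\end{corollary}

\begin{proof}
In a direct sum of uniform matroids every block $X$ is uniform. If $C(X)$ is
dependent then it spans $V_X$, so $\b(X/C(X))=0$, and Theorem \ref{T:type}
applies.

Conversely, let $Y$ be a component that is not uniform. It has a circuit that
does not span $V_Y$. The closure $C$ of this circuit is a connected, dependent,
proper flat of $Y$. Let $A$ be a component of $Y/C$. Since $Y/C$ has no loops
or coloops, $|A|\ge2$. Set $X=A\cup C$, so that $X/C$ is connected and
\[
\rho(Y)=\rho(X)+\rho(Y\smsm A)-\rho(C).
\]
If $X$ were disconnected, its components would be $A$ and $C$. This would give
$\rho(Y)=\rho(A)+\rho(Y\smsm A)$, contrary to the connectedness of $Y$. So $X$
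is connected.

Take one variable for each column, and let $G=Q\otimes W$. Put $a_i=\one_i$
for $i\notin A$, and $a_i=\one_i+m_i\sum_{c\in C}\one_c$ for $i\in A$, with
distinct integers $m_i\ge2$. The resulting map is combinatorially generic, and
it is minimal because $C$ is a flat. The set $X$ is a block with $C(X)=C$. By
Theorem \ref{T:type} the Scarf complex is not exact.
\end{proof}

One could try to do better by choosing other subspaces of the spaces $T_I$, as
the Buchsbaum--Rim--Taylor systems of \cite{ChTc03} allow. Our last example
shows that this cannot succeed in general.

\begin{example}\label{Ex:long}
Let $Q=\Bbbk[x,y,z]$, let $V$ have basis $u,w$, and let $m\ge3$. Let $\phi$ be
the map to $Q\otimes V$ with the $m+3$ columns
\begin{gather*}
g_i=x^{2i}y^{2(m+1-i)}z^i\,u\quad(1\le i\le m),\\
p=x^3y^{2m+1}\,w,\qquad p'=x^{2m+1}y^3\,w,\qquad h=z^{m+1}(u+w).
\end{gather*}
It is minimal and combinatorially generic of rank two. Its circuits are the
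sets $\{g_i,g_j\}$, $\{p,p'\}$, $\{h,p,g_i\}$ and $\{h,p',g_i\}$, and their
relations generate $\Ker\phi$. Each of these relations is a $Q$-linear
combination of the following $m+2$, which we write without their monomial
coefficients:
\[
\begin{array}{lll}
t_i=g_i-g_{i+1} & \text{of degree }(2i+2,\,2(m+1-i),\,i+1), & 1\le i<m;\\
s_1=h-p-g_1     & \text{of degree }(3,\,2m+1,\,m+1);\\
s_2=h-p'-g_m    & \text{of degree }(2m+1,\,3,\,m+1);\\
s_3=p-p'        & \text{of degree }(2m+1,\,2m+1,\,0).
\end{array}
\]
These degrees are pairwise incomparable. So the $m+2$ relations correspond to
a basis of $F_2$, and a homogeneous basis of $F_2$ is unique up to order and
scalars. As $\Ker\phi$ has rank $m+1$, the kernel of $F_2\lra F_1$ has rank
one. It is generated by the homogenization of
\[
s_1-s_2+s_3+t_1+\dots+t_{m-1}.
\]
Thus, in any homogeneous bases, the third differential of the minimal
resolution is a column with $m+2\ge5$ nonzero entries.

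On the other hand, in rank two a set $I$ of nullity two has at most four
elements, and hence at most four circuits. The space $T_K$ of a circuit $K$ is
one-dimensional. So in a subcomplex of $T_\bullet(\phi)$ obtained by choosing
a subspace of each $T_I$, the columns of the third differential have at most
four nonzero entries. No such subcomplex is the minimal free resolution of
$M$, for any choice of the basis of $E$.
\end{example}

\end{document}
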